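# Weak Fano bundles of arbitrary rank on Fano threefolds of Picard rank one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fukuoka, Hara and Ishikawa completed the classification of rank two weak Fano bundles on Fano threefolds of Picard rank one. We remove the assumption on the rank. Apart from two split families on del Pezzo threefolds of degree one, every weak Fano bundle has a globally generated twist with $c_1\le c_1(X)$. We describe these bundles and determine which Chern classes occur on each individual threefold.

## 1. Introduction

Following Langer [Lan], a vector bundle $E$ is called *weak Fano* if $-K_{\mathbb P(E)}$ is nef and big. It is called *Fano* if this divisor is ample. Let $X$ be a smooth Fano threefold of Picard rank one. The Fano bundles of rank two on $X$ were found by Muñoz–Occhetta–Solá Conde [MOS]. The weak Fano bundles of rank two were classified in [Yas, Ish, FHI1, FHI2] for even index, and by Fukuoka–Hara–Ishikawa [FHI3] for odd index. Takahashi [Tak] treated quadrics of higher dimension, again in rank two.

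In rank $r\ge3$, a global generation theorem is known when $c_1(E)\equiv c_1(X)\pmod r$ [FHI1, Theorem 1.7]. For the other residues, the weak Fano condition gives the nefness of a fractional twist only, and we know of no earlier classification. This paper treats all ranks and all residues.

Throughout, $H$ is the ample generator of $\operatorname{Pic}X$, and
$$-K_X=iH,\qquad \delta=H^3,\qquad (-K_X)^3=2g-2 .$$
We write $X=V_\delta$ when $i=2$.

### 1.1. Classification in arbitrary rank

A bundle of rank $r$ is *normalized* if $c_1(E)=eH$ with $i-r<e\le i$. Every bundle has exactly one normalized twist.

**Theorem 1.1.** *A normalized bundle $E$ of rank $r\ge2$ on $X$ is weak Fano if and only if one of the following holds.*

1. *$E$ is globally generated and $c_1(E)<c_1(X)$.*
2. *$E$ is globally generated, $c_1(E)=c_1(X)$, and $s_3(E):=c_1^3-2c_1c_2+c_3>0$.*
3. *$X=V_1$, and $E$ is $\mathcal O^{r-1}\oplus\mathcal O(1)$ or $\mathcal O^{r-2}\oplus\mathcal O(1)^{2}$.*

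**Corollary 1.2.** *A weak Fano bundle of rank $r$ on $X$ with $c_1(E)\not\equiv c_1(X)\pmod r$ is Fano.*

For $r=2$ these statements come from the rank two classification; see [FHI3, Corollary 1.4]. Corollary 1.2 fails on $\mathbb P^2$, already in rank two [Yas].

### 1.2. The list of bundles

Call a nonzero globally generated bundle $F$ *reduced* if $H^0(F^\vee)=H^1(F^\vee)=0$. A nontrivial globally generated bundle has the form
$$\mathcal O^{a}\oplus (F/\mathcal O^{b}),\qquad F\text{ reduced},\quad c_{\operatorname{rk}F-b+1}(F)=0. \tag{1.1}$$
All such $F,a,b$ occur (Section 5). So it is enough to list reduced bundles. The *type* of $F$ is
$$(r,s)=(\operatorname{rk}F,\ h^0(F)-\operatorname{rk}F).$$
The dual $F^\dagger$ of the kernel of $H^0(F)\otimes\mathcal O\to F$ is reduced of type $(s,r)$.

On $\mathbb P^3$ and $\mathbb Q^3$, the globally generated bundles with $c_1<c_1(X)$ are listed in [AM, SU] and [BHM]. For $i=1$ they are trivial. For $i=2$ we have the following.

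**Proposition 1.3.** *The reduced bundles on $V_\delta$ with $c_1=H$ are $\mathcal O(1)$ and $\mathcal O(1)^\dagger$ for $\delta\ge2$, the rank two spinor bundles on $V_4$, and the restrictions to $V_5$ of the two globally generated universal bundles of $\operatorname{Gr}(5,2)$.*

**Theorem 1.4.** *Let $F$ be a reduced weak Fano bundle of type $(r,s)$ with $r\ge2$ and $c_1(F)=c_1(X)$. Then $s\ge3$, and*
$$-K_X\cdot c_2(F)=g-1+r-s,\qquad c_3(F)=2r-4,\qquad s_3(F)=2s-4. \tag{1.2}$$
*On any given $X$, a pair $(r,s)$ with $r\ge2$ and $s\ge3$ occurs if and only if one of the following holds.*

- *(a) $rs\le g$, $r\equiv s\pmod i$, and $X\ne V_2$.*
- *(b) $(r,s)$ or $(s,r)$ appears in the table below.*

| $X$ | types with $rs>g$ |
|---|---|
| $\mathbb P^3$ | (2,18), (2,22), (3,15), (4,12), (4,20), (5,9), (5,13), (6,6), (6,10), (7,7), (7,11), (8,8), (10,10) |
| $\mathbb Q^3$ | (2,17), (3,12), (3,15), (4,10), (5,8), (5,14), (6,6), (6,9), (7,7) |
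| $V_5$ | (2,12), (3,9), (4,6), (4,8), (5,5), (7,7) |
| $V_4$ | (2,10), (3,7), (6,6) |
| $V_3$ | (2,8), (5,5) |
| $V_2$ | (2,6), (4,4) |
| $V_1$ | (3,3) |

Like [FHI3, Theorem 1.3], this is a classification by Chern classes. Lemma 5.1 constructs all the bundles from anticanonical K3 surfaces. We do not compute resolutions for them. In index one the answer is short.

**Corollary 1.5.** *Suppose $i=1$. Up to twist, the weak Fano bundles on $X$ are the trivial bundles and the bundles $\mathcal O^a\oplus F$, where $F$ is one of the following.*

1. *$\mathcal O(-K_X)$.*
2. *A reduced bundle of type $(2,s)$ with $3\le s\le g/2$.*
3. *A reduced bundle of type $(3,3)$, with $g\ge9$.*
4. *For $g=12$, a reduced bundle of type $(3,4)$ or $(4,3)$, or a quotient of the latter by a trivial line subbundle.*

*Here $c_1(F)=H$ and $s_3(F)>0$. Each case occurs on every $X$ of the indicated genus. The reduced bundles in (2)–(4) are stable, and they are smooth points of moduli spaces of dimension $g-rs$.*

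The bundles of Theorem 1.4 correspond to curves of genus $r-1$ whose blow-ups are weak Fano. The numerical possibilities, and examples on suitable threefolds, therefore also appear in the study of weak Fano threefolds [JPR, BL, ArCM]. On $\mathbb P^3$, the globally generated bundles with $c_1=4$ are described in [ACM]. Theorem 1.4 adds a uniform criterion and existence on every $X$. The rank two classification is an input to our proofs.

### 1.3. Outline of the classification

The main task is to prove that a normalized weak Fano bundle $E$ is nef. If it is not, consider the rational curves of least degree on which nefness fails. They form a complete family of irreducible curves. Such families were used for conics in [FHI3, §2].

Our family is a determinantal locus, and this gives a lower bound for its dimension. Bend-and-break then forces $r\le5$. For these ranks, Chern class identities on the space of lines give $h^0(E)>r$. The sections improve the dimension bound, and this leads to a contradiction.

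For existence, we place a class with the required intersection numbers on one anticanonical surface, and move the surface in its Noether–Lefschetz locus. Unwanted rational curves are removed by comparing two Noether–Lefschetz divisors, an idea taken from [FHI3, §8.2].

### 1.4. Organization of the paper

Sections 2–4 prove Theorem 1.1. Section 5 relates reduced bundles to surfaces and proves Proposition 1.3. Section 6 finds the possible types, and Section 7 realizes them.

**Notation and Convention.** We work over $\mathbb C$.

- We put $Y=\mathbb P(E)=\operatorname{Proj}\operatorname{Sym}E$, with tautological class $\xi$. For $c_1(E)=eH$ we put $k=i-e$, so that $-K_Y=r\xi+kH$.
- The classes $c_2$ and $s_2=c_1^2-c_2$ are identified with their $H$-degrees. Riemann–Roch reads
$$\chi(E)=r+1-\chi(\mathcal O(-e))+\tfrac12(s_3+ks_2). \tag{1.3}$$
- A *line* is a rational curve of $H$-degree one. We use the classical facts that $X$ contains a line and that $V_\delta$ is covered by lines.

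## 2. Weak Fano bundles and rational curves

**Lemma 2.1.** *Let $E$ be a bundle with $e\ge0$, and suppose that $f^*E$ is not nef for some $f\colon\mathbb P^1\to X$. Let $d$ be the least $H$-degree of such a map. Let $B\subset\overline M_{0,0}(X,d)$ be the set of such maps of degree $d$.*

1. *$B$ is closed, and its members are birational onto their images.*
2. *Let $B'$ be a component of $B$, sweeping out $\Sigma\subset X$. Then $\dim B'\le2\dim\Sigma-2$. In case of equality, any two points of $\Sigma$ lie on a member of $B'$. If all members of $B'$ pass through one point, then $\dim B'\le2$.*
3. *Let $[f]\in B$ and $0\le m\le ed$. Suppose that $m$ linearly independent sections of $f^*E\otimes\mathcal O_{\mathbb P^1}(-1)$ extend over a neighbourhood of $f$ in $\operatorname{Hom}(\mathbb P^1,X)$. Then every component of $B$ through $[f]$ has dimension at least $kd-1+m$.*

*Proof.* (1) Multiple covers are excluded by the minimality of $d$. For a stable map $f\colon C\to X$ and a smooth point $p\in C$, consider the closed condition $H^1(f^*E(-p))\ne0$. If $C$ is irreducible, it says that $[f]\in B$. If $C$ is reducible, each component has degree less than $d$. Then $f^*E$ is nef on each component of the tree $C$, and the group vanishes.

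(2) By (1) and bend-and-break, only finitely many members of $B$ pass through two distinct points. The assertions follow by counting dimensions.

(3) Each component of $\operatorname{Hom}(\mathbb P^1,X)$ through $f$ has dimension at least $id+3$. Near $f$, the cohomology of the bundles $f'^*E\otimes\mathcal O_{\mathbb P^1}(-1)$ is computed by a map $\phi\colon\mathcal O^{n+ed}\to\mathcal O^n$. The preimage of $B$ is the locus where $\phi$ is not surjective.

The given sections span a subbundle of rank $m$ on which $\phi$ vanishes. So $\phi$ factors through a bundle of rank $n+ed-m$, and the locus has codimension at most $ed-m+1$. Dividing by $\operatorname{Aut}\mathbb P^1$ gives the bound. ∎

**Proposition 2.2.** *Let $E$ be a normalized weak Fano bundle which is not nef. Then Lemma 2.1 applies to $E$, and*
$$k=1,\qquad e=i-1\ge1,\qquad 3\le r\le d\le5. \tag{2.1}$$

*Proof.* Clearly $1\le k<r$. If $r=2$, then $E$ is Fano by [FHI3, Corollary 1.4]. Every rank two Fano bundle with $e=i-1$ is nef, by the list in [MOS]. So $r\ge3$.

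The cone of curves of the weak Fano manifold $Y$ is spanned by rational curves. Hence $E$ fails to be nef on some rational curve. A quotient $f^*E\to\mathcal O(-a)$ with $a\ge1$ lifts $f$ to a curve in $Y$ of anticanonical degree
$$k\deg f^*H-ra\ge0. \tag{2.2}$$
Thus $E$ is nef on lines, so $e\ge0$ and $d\ge2$. Lemma 2.1 with $m=0$ now gives $r\le kd\le5$. It remains to exclude $e=0$ and $k=d=2$.

Suppose $e=0$. Then $E$ is trivial on every line. Lines move, so there is a complete one-parameter family of lines sweeping out a surface. On the total space of this family, $E$ is pulled back from the base curve. Hence $c_2(E)=0$.

For a saturated subsheaf $E'\subset E$, the map $\det E'\to\bigwedge^{\operatorname{rk}E'}E$ is nonzero on a general line of the family. So $E$ is slope semistable. By [Sim, Theorem 2], a semistable bundle with $c_1=c_2=0$ is an iterated extension of unitary flat bundles. It is therefore nef, a contradiction.

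Suppose $k=d=2$ and $e>0$. Then $X$ is $\mathbb Q^3$ or $\mathbb P^3$. A component $B'$ of $B$ is a complete family of smooth conics of dimension at least three. The smooth conics on $\mathbb Q^3$ form the complement of a divisor in a Grassmannian, which is affine. So $X=\mathbb P^3$.

The smooth conics in a plane also form an affine variety. Hence the map $B'\to(\mathbb P^3)^\vee$ is finite and surjective. The rank three universal quotient bundle $\mathcal V$ acquires on $B'$ a nondegenerate quadratic form with values in a line bundle. The $\mathbb Q$-twist of $\mathcal V$ with $c_1=0$ must then have $c_3=0$. But this Chern number is $1-\frac13+\frac19-\frac1{27}\ne0$. ∎

## 3. Numerical preparation

In this section $E$ is as in Proposition 2.2. In particular, it is nef on rational curves of degree at most two. Put
$$\sigma=\chi(E)-r=1+\tfrac12(s_2+s_3).$$

**Lemma 3.1.** $\sigma\ge\max\{1,-s_2\}$.

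*Proof.* Let $p\colon U\to\Lambda$ be a family of lines, with evaluation map $q\colon U\to X$. Then $\mathcal R=Rp_*q^*E(-1)$ is a vector bundle of rank $e$.

*Step 1: $X=\mathbb P^3$.* Let $\Lambda$ be the Grassmannian of lines. In the Grothendieck group write
$$[E]=w[\mathcal O]+x[\mathcal O(1)]-y[\Omega(2)]+z[T(-1)],\qquad x-2y+z=3 .$$
With $t=z-y$, we have $s_2=6-t$ and $\sigma=9-2t+y$.

The functor $Rp_*q^*(-\otimes\mathcal O(-1))$ sends these four bundles to $0$, $\mathcal O$, the bundle of linear forms vanishing on the line, and $\mathcal O(-h)$. Here $h$ is the Plücker class. Hence
$$c(\mathcal R^\vee)=(1+h+a)^{-y}(1+h)^z,\qquad h^4=2,\quad h^2a=a^2=1 .$$
The equation $c_4(\mathcal R)=0$ becomes $2\binom t4-y\binom{t-1}2+\binom{y+1}2=0$. With $u=t^2-3t+1$, it reads
$$6y(u-y)=u^2-1 .$$

If $0\le t\le3$, then $u=\pm1$ and $y\ge-1$. So $\sigma\ge2$ and $s_2>0$. Otherwise $u\ge5$, and the equation forces $y\ge u/5$, with strict inequality when $u>5$. Thus
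$$\sigma\ge\frac{t^2-13t+46}5>0,\qquad \sigma+s_2\ge\frac{(t-9)^2}5-1 .$$
The last inequality is strict for $t=9$. Since $\sigma$ and $s_2$ are integers, the lemma holds on $\mathbb P^3$.

*Step 2: $X=\mathbb Q^3$.* Now $\Lambda=\mathbb P^3$, with hyperplane class $h$. Let $\mathcal S$ be the spinor bundle with $c_1=-H$, and write
$$[E]=w[\mathcal O]+x[\mathcal O(1)]+y[\mathcal S^\vee]+z[\mathcal O(1)^\dagger],\qquad x+y+z=2 .$$
With $u=x-z$ and $v=x+z$, we have $s_2=u+4$ and $\sigma=4+\frac12(3u+v)$.

The four bundles are sent to $0$, $\mathcal O$, $\mathcal O(-h)$ and $\mathcal O(-2h)$. So $c(\mathcal R(h))=(1+h)^x(1-h)^z$. The equation $c_3(\mathcal R(h))=0$ becomes $u(u^2-3v+2)=0$. If $u\neq0$, we obtain
$$\sigma=1+s_2(s_2+1)/6, \tag{3.1}$$
which is treated in Step 4.

If $u=0$, then $s_2=c_2=4$ and $\sigma=3+c_3/2$. The $\mathbb Q$-twisted bundle $E\langle H/r\rangle$ is nef, so its third Chern class is nonnegative [Laz2, Theorem 8.2.1]. As $r\le5$,
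$$0\le c_3+\frac{4(r-2)}r+\frac4{r^2}\binom{r-1}2+\frac2{r^3}\binom r3<c_3+4 .$$
Hence $\sigma>1$.

*Step 3: $X=V_\delta$.* Let $\Lambda$ be a resolution of a covering component of $\overline M_{0,0}(X,1)$. It is a surface. Let $v_1,v_2$ be the Chern classes of $p_*q^*\mathcal O(1)$. On $U$ we have $H^2=v_1H-v_2$ and $n:=H^3=v_1^2-v_2>0$. Put $\lambda=v_2/n$.

The bundle $E$ has splitting type $(1,0,\dots,0)$ on all lines. So there is an exact sequence
$$0\to\mathcal O(H-\gamma)\to q^*E\to p^*G\to0,\qquad\gamma=c_1(G).$$
Put $c=c_2/\delta$. Then $cH^2=(H-\gamma)\gamma+c_2(G)$, which gives $\gamma=cv_1$ and $c_2(G)=c^2v_1^2-cv_2$. Also $c_3(q^*E)=H\cdot c_2(G)$. Thus $c_3/\delta=c^2+\lambda c(c-1)$, that is,
$$2\delta(\sigma-1)=s_2(s_2+\delta)+\lambda s_2(s_2-\delta). \tag{3.2}$$

A smooth member of $|H|$ contains only finitely many lines, so $v_2\ge0$. For $\delta=1$ this gives $\sigma\ge1+s_2(s_2+1)/2$, which suffices.

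For $\delta\ge2$, the system $|H|$ is free, so all lines are immersed. Hence $c_3(q^*T_X\otimes\omega_p)=0$. Since $\omega_p=v_1-2H$ and $c_2(X)=(12/\delta)H^2$, this says that $\lambda=1-\chi_{\rm top}(X)/12$. For $\delta=2,3,4,5$ the Euler numbers are $-16,-6,0,4$. By (3.2), $\sigma-1$ equals respectively
$$\frac{s_2(5s_2-4)}6,\qquad\frac{s_2(5s_2-3)}{12},\qquad\frac{s_2^2}4,\qquad\frac{s_2(s_2+1)}6 .$$
The lemma follows for $\delta\le4$, and (3.1) holds on $V_5$.

*Step 4: (3.1) holds on $\mathbb Q^3$ or $V_5$.* Here $\sigma\ge1$ and $\sigma+s_2=(s_2+1)(s_2+6)/6$. By integrality, the lemma can fail only for $(s_2,s_3)=(-3,5)$ or $(-4,8)$.

Put $\alpha=1/r\le1/3$. The nef class $M=\xi+\alpha H$ satisfies $M^rH^2=i\delta$ and
$$M^{r+1}H=s_2+(1+\alpha)(e+\tfrac12)\delta,$$
$$M^{r+2}=s_3+(1+2\alpha)s_2+(1+\alpha)(1+2\alpha)\tfrac{3e+1}6\delta .$$
For both pairs, we find $0\le M^{r+1}H\le\frac{11}3$ and $M^{r+2}>\frac{13}3$ on $\mathbb Q^3$. On $V_5$ we find $0\le M^{r+1}H\le7$ and $M^{r+2}>\frac{16}3$. Each case contradicts the Hodge inequality $(M^{r+1}H)^2\ge M^{r+2}\cdot M^rH^2$. ∎

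**Lemma 3.2.** $h^2(E)\le\max\{0,-s_2-1\}$.

*Proof.* Let $T\in|H|$ be smooth. It is a del Pezzo surface with $-K_T=eH$. The bundle $E(1)$ is ample, and Kodaira vanishing on $Y$ gives $H^{>0}(E(1))=0$. Therefore
$$H^2(E)\simeq H^1(E_T(1))\simeq H^1(E_T^\vee(-1-e))^\vee .$$
We may assume that this space is nonzero.

*Step 1: $H^0(E_T(-e))=0$.* The surface $T$ is $\mathbb P^2$ or has two different conic bundle structures. So it is chain connected by rational curves of degree at most two. On such a curve $E$ is nef, and a map $\mathcal O(eH)\to E$ is either zero or nowhere zero. A nonzero section of $E_T(-e)$ would thus define a subbundle.

The quotient is trivial on all these curves, and hence trivial. This is standard on $\mathbb P^2$. In the other cases, the quotient descends along one conic bundle and is trivial on a fibre of the other. It follows that $H^1(E_T(1))=0$, contrary to our assumption.

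*Step 2: a lower bound for $h^0(E_T(1-e))$.* We claim that $H^0(E^\vee(-1)|_D)=0$ for all $D\in|-K_T|$. Given a nonzero section, let $D_1<D$ be a maximal subdivisor on which it vanishes. It induces a nonzero section of $E^\vee(-H-D_1)$ on each component of $D-D_1$. Ampleness of $E(1)$ gives $D_1(D-D_1)<0$. This contradicts the numerical connectedness of the ample divisor $D$.

The multiplication map
$$H^0(-K_T)\otimes H^1(E_T^\vee(-1-e))\to H^1(E_T^\vee(-1))$$
therefore has no zero divisors. Hopf's lemma and Serre duality give $h^1(E_T(1-e))\ge h^2(E)+e^2\delta$. Also $h^2(E_T(1-e))=0$.

Comparison with $\mathcal O(e)\oplus\mathcal O^{r-1}$ gives $\chi(E_T(1-e))=N-c_2$, where $N=3,\ 4,\ r+\delta$ for $e=3,2,1$. Hence
$$h^0(E_T(1-e))\ge h^2(E)+s_2+N .$$

*Step 3: an upper bound.* By Step 1, it suffices to find $C\in|H|_T|$ with $h^0(E_C(1-e))\le N-1$. For $e=3,2$, take a line or a smooth conic. The bound holds because $E_C$ is nef of degree $3$ or $4$.

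For $e=1$, take a reduced anticanonical curve whose components are rational of degree at most two. For $\delta=1,\dots,5$ one can use a singular member, two lines, a line and a conic, two conics, and a pentagon. A section of $E_C^\vee$ is zero or nowhere zero on each component. It is thus determined on one component, where $E$ has positive degree. So $h^0(E_C^\vee)\le r-1$, and
$$h^0(E_C)=\delta+h^0(E_C^\vee)\le N-1. \qquad ∎$$

The two lemmas give
$$h^0(E)\ge\chi(E)-h^2(E)\ge r+1. \tag{3.3}$$

## 4. Proof of Theorem 1.1

**Theorem 4.1.** *Every normalized weak Fano bundle on $X$ is nef.*

*Proof.* Suppose that $E$ is not nef, so that (2.1) and (3.3) hold. Every component of $B$ has dimension at least $d-1\ge2$. We first record one situation that cannot occur.

$(*)$ There are $[f]\in B$ and a subsheaf $E'\subset E$ with $c_1(E')>0$, locally free along $f(\mathbb P^1)$, such that $f^*E'$ is nef and injects into $f^*E$.

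Indeed, $f^*E'\otimes\mathcal O_{\mathbb P^1}(-1)$ would have at least $d$ independent sections and no $H^1$. These sections extend to nearby maps. Lemma 2.1(3) would give $\dim B\ge2d-1\ge5$, contrary to Lemma 2.1(2).

*Step 1: $H^0(E(-1))=0$.* Otherwise there is a saturated subsheaf $\mathcal O(a)\subset E$ with $a\ge1$. It is a subbundle outside a set of dimension at most one. Some member of $B$ is not contained in this set, which gives $(*)$.

*Step 2: some component of $B$ covers $X$.* Suppose not. Then $\dim B=2$ and $d=3$. A component of $B$ sweeps out a surface $\Sigma$, any two points of which lie on a member.

By (3.3), the kernel of $H^0(E)\otimes\mathcal O\to E$ is nonzero. It is saturated, so it is a subbundle near a general point $x\in\Sigma$. A local section gives a regular family of nonzero elements $\kappa(x')\in H^0(E)$, for $x'\in X$ near $x$, such that $\kappa(x')$ vanishes at $x'$.

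By Step 1, $\kappa(x)$ does not vanish identically on $\Sigma$. So there is $[f]\in B$ with $f(0)=x$ and $f^*\kappa(x)\ne0$. The sections $f'^*\kappa(f'(0))$ vanish at $0$ and are defined for all $f'$ near $f$. Lemma 2.1(3) with $m=1$ gives $\dim B\ge3$, a contradiction.

*Step 3: the subsheaf generated by sections.* Let $B'$ be a covering component, and let $[f]\in B'$ be general. Let $E'$ be the saturation of the image of $H^0(E)\otimes\mathcal O\to E$. The curve $f$ passes through a general point, and a negative quotient of $f^*E$ kills all sections. Hence $\operatorname{rk}E'<r$.

Since $h^0(E')>\operatorname{rk}E'$, we have $c_1(E')>0$. Step 1 then gives $\operatorname{rk}E'\ge2$.

The reflexive sheaf $E'$ is locally free outside a finite set. If $f$ avoids this set, then $f^*E'$ is generically generated, hence nef, and we get $(*)$. So all members of $B'$ pass through one point. By Lemma 2.1(2), $\dim B'=2$. Thus $d=r=3$ and $\operatorname{rk}E'=2$.

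*Step 4: a congruence.* The rank one quotient $E/E'$ defines an irreducible threefold $W\subset Y$ birational to $X$. The negative quotient of $f^*E$ lifts $f$ to a curve in $W$. By (2.2), this curve is $K_Y$-trivial. Such curves cover $W$, so the nef divisor $-K_Y|_W$ is not big. Therefore
$$0=(3\xi+H)^3\cdot W\equiv H^3\cdot W=\delta\pmod 9 .$$
This is impossible, because $1\le\delta\le5$ when $i\ge2$. ∎

*Proof of Theorem 1.1 and Corollary 1.2.* If $E$ is nef and $k>0$, then $r\xi+kH$ is ample. If $E$ is nef and $k=0$, then it is weak Fano exactly when $s_3(E)>0$. This proves the "if" part and, with Theorem 4.1, the corollary.

For the converse we use [FHI1, Theorem 1.7]: a nef bundle $F$ with $c_1(F)=c_1(X)$ and $s_3(F)>0$ is globally generated, unless $X=V_1$ and $F\simeq\mathcal O^{\operatorname{rk}F-2}\oplus\mathcal O(1)^2$. Apply it to $F=E$ if $k=0$. If $k>0$, apply it to $F=E\oplus\mathcal O(k)$, which has $s_3(F)\ge k^3\delta>0$. ∎

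## 5. Reduced bundles and surfaces

We recall the reduction (1.1), which is standard for globally generated bundles [SU, ACM]. The sections of $E^\vee$ split off a trivial summand, leaving a bundle $E_1$ with $H^0(E_1^\vee)=0$. The universal extension
$$0\to H^1(E_1^\vee)^\vee\otimes\mathcal O\to F\to E_1\to0$$
is reduced, because $H^1(\mathcal O_X)=0$. Conversely, $b$ general sections of $F$ are everywhere independent exactly when $c_{\operatorname{rk}F-b+1}(F)=0$. These operations preserve Chern classes.

The next lemma is the Lazarsfeld–Mukai construction [Laz1], applied on a threefold.

**Lemma 5.1.** *The reduced bundles with $c_1=eH$ are exactly the bundles $F$ given by*
$$0\to F^\vee\to H^0(\mathcal O_S(C))\otimes\mathcal O_X\to\mathcal O_S(C)\to0, \tag{5.1}$$
*where $S\in|eH|$ is smooth, and $C$ and $L=eH-C$ are base point free divisors on $S$. The type of $F$ is $(h^0(C),h^0(L))$, and $c_2(F)=HC$, $s_3(F)=L^2$. Exchanging $C$ and $L$ replaces $F$ by $F^\dagger$.*

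*Proof.* Let $F$ be reduced of rank $r$. Then $r$ general sections have rank at least $r-1$ everywhere and degenerate along a smooth surface $S$. This gives
$$0\to\mathcal O^r\to F\to\mathcal O_S(L)\to0. \tag{5.2}$$
Its dual is (5.1), since $H^0(F^\vee)=H^1(F^\vee)=0$.

Conversely, (5.1) gives these vanishings, and its dual (5.2) shows that $F$ is globally generated. The type and the Chern classes are read off from (5.2). Finally, the evaluation maps of $F$ and of $\mathcal O_S(L)$ on $X$ have isomorphic kernels. ∎

*Proof of Proposition 1.3.* Here $S$ is a del Pezzo surface and $C+L=-K_S$. The cases $C=0$ and $L=0$ give $\mathcal O(1)$ and $\mathcal O(1)^\dagger$, and they require $\delta\ge2$.

Otherwise $CL$ is even by adjunction and positive by the Hodge index theorem. From $\delta=C^2+L^2+2CL\le5$, we get $CL=2$ and
$$(\delta;C^2,L^2)=(4;0,0),\ (5;0,1),\ (5;1,0).$$
So $F$ or $F^\dagger$ is a rank two Fano bundle with $c_2=2$. These are the stated bundles [MOS]. On $V_4$, the spinor bundles are the pull-backs of spinor bundles under an embedding $V_4\subset\mathbb Q^4$ or a double cover $V_4\to\mathbb Q^3$. ∎

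**Lemma 5.2.** *Let $S\in|-K_X|$ be smooth.*

1. *If $|D|$ is an elliptic pencil on $S$ with $4HD<i^2\delta$, then $i\ge3$ and $H-D$ is effective.*
2. *Let $i=2$. If a class $A\ne H$ has $A^2>0$ and $0<HA\le2\delta$, then $(H-A)^2\le-2$.*
3. *If $i=1$ and $H$ is very ample, then $h^0(A)\,h^0(H-A)\le g$ for all $A\neq0,H$.*

*Proof.* (1) Sequence (5.1) with $C=D$ defines a rank two bundle $F$ with $c_1=iH$ and $c_2=HD$. By Bogomolov's inequality, $H^0(F(-a))\ne0$ for some $a>i/2$. By (5.2), $(i-a)H-D$ is effective. Thus $0<i-a<i/2$, so $i-a=1$ and $i\geq 3$.

(2) Otherwise $h^0(H-A)\ge2$. An effective divisor in $|A|$ then lies in the intersection $Z$ of two members of $|H|$ on $X$. But $h^1(\mathcal O_Z)=1$, whereas $h^1(\mathcal O_A)\ge1+A^2/2\ge2$.

(3) This is the Brill–Noether generality of $S$, due to Lazarsfeld and Mukai; see [FHI3, Theorem 3.2]. ∎

## 6. Numerical classification when $c_1(F)=c_1(X)$

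Let $F$ be as in Theorem 1.4, and let $(S,C,L)$ be as in Lemma 5.1. Then $S$ is a K3 surface, $C\neq0$, and $L^2=2s-4>0$.

### 6.1. The Chern classes

Suppose that $C=mD$ for an elliptic pencil $|D|$ and $m\ge2$. From $0<L^2=i(i^2\delta-2m\,HD)$ and Lemma 5.2(1), we find that $i\ge3$ and $H-D$ is effective. Now $HD\ge3$ on $\mathbb P^3$, and $HD\ge4$ on $\mathbb Q^3$. Hence
$$L(H-D)=i^2\delta-(i+m)HD<0,$$
which is impossible.

By Saint-Donat [SD], a general member of $|C|$ is therefore smooth and connected, and $C^2=2r-4$. Expanding $L^2=(iH-C)^2$ gives (1.2). Since $i$ divides $g-1$, we also get $r\equiv s\pmod i$.

### 6.2. The types

For $r=2$ we quote [Yas, Ish, FHI1, FHI2, FHI3]. The indecomposable weak Fano bundles of rank two with $c_1=c_1(X)$ have the following values of $c_2$, and each value occurs on every $X$ in question:

- $5\le c_2\le7$ on $\mathbb P^3$, and $5\le c_2\le8$ on $\mathbb Q^3$;
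- $\delta<c_2<2\delta$ on $V_\delta$ with $\delta\ge3$, and none for $\delta\le2$;
- $\lfloor\frac{g+3}2\rfloor\le c_2\le g-2$ for $i=1$.

By (1.2), these are exactly the pairs $(2,s)$ in (a). The split bundles give the pairs $(2,s)$ in (b).

For $r,s\ge3$, the symmetry $F\leftrightarrow F^\dagger$ allows us to assume $r\le s$. Then $C$ has genus $r-1\ge2$ and degree $HC\le(g-1)/i$.

*Index one.* We have $2g-2=(C+L)^2\ge8$ by the Hodge index theorem, so $H$ is very ample. Lemma 5.2(3) gives $rs\le g$.

*Index two.* Put $R=H-C=L-H$. Then
$$HR=\tfrac12(s-r)\ge0,\qquad R^2=r+s-4-2\delta. \tag{6.1}$$
By Lemma 5.2(2), there are three cases.

- If $R=0$, the type is $(\delta+2,\delta+2)$.
- If $R^2=-2$, then $R$ is effective, so $HR-2=LR\ge0$. The type is $(\delta+1-HR,\ \delta+1+HR)$. This gives $(3,7)$ on $V_4$, and $(3,9)$, $(4,8)$ on $V_5$.
- If $R^2\le-4$, then $r+s\le2\delta$. Thus $\delta\ge3$, and $rs\le4\delta+1=g$, except for $(4,6)$ and $(5,5)$ on $V_5$.

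*The quadric.* Here $HC\le9$. If $C$ lies in a hyperplane, its degree and genus are $(5,2)$ or $(6,4)$. Otherwise it has degree $6,7,8$ or $9$, and Castelnuovo's bounds for the genus are $2,3,5,7$.

The pair $(9,7)$ does not occur. Indeed, $C-H$ would have square $0$ and degree $3$, and its moving part would give a plane cubic on $\mathbb Q^3$. By (1.2), the remaining pairs give the types in (a) and (b).

*Projective space.* Here $HC\le8$. Either $C$ is a plane quartic, or it has degree $5,6,7$ or $8$, with genus at most $2,4,6,9$. Degree $8$ and genus $8$ do not occur together, since $2H-C$ would have square $-2$ and degree $0$. The remaining pairs give the types in (a) and (b).

This proves that the conditions in Theorem 1.4 are necessary.

## 7. Existence theorem

### 7.1. The types in (b)

On $V_1$, take a smooth $S$ avoiding the base point of $|H|$, and put $C=L=H$.

The other entries are realized by direct sums. Put $A_a=\mathcal O(a)$ and $P_a=\mathcal O(a)^\dagger$. Let $G$ be $\Omega(2)$ on $\mathbb P^3$, $\mathcal S^\vee$ on $\mathbb Q^3$, and the rank two bundle of Proposition 1.3 on $V_4$ or $V_5$. Its type is $(3,3)$, $(2,2)$, $(2,2)$ or $(2,3)$ respectively. We write direct sums multiplicatively, in the order of the table.

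- $\mathbb P^3$: $A_2^2$, $A_1A_3$, $A_1^2A_2$, $A_1^4$, $A_3P_1$, $A_1^2G$, $A_1A_2P_1$, $G^2$, $A_1^3P_1$, $A_1P_1G$, $A_2P_1^2$, $A_1^2P_1^2$, $A_2P_2$.
- $\mathbb Q^3$: $A_1A_2$, $A_1^3$, $A_2G$, $A_1^2G$, $A_1G^2$, $A_2P_1$, $G^3$, $A_1^2P_1$, $A_1P_1G$.
- $V_5$: $A_1^2$, $A_1G$, $G^2$, $A_1G^\dagger$, $GG^\dagger$, $A_1P_1$.
- $V_4$: $A_1^2$, $A_1G$, $A_1P_1$.
- $V_3$ and $V_2$: $A_1^2$, $A_1P_1$.

Each summand is nef with $c_1<c_1(X)$. By Kodaira vanishing on its projectivization, it has no higher cohomology. So (1.3) gives $s_3=2s-4>0$ for each sum.

It remains to treat (a) with $3\le r\le s$. By Lemma 5.1, we need a smooth $S\in|-K_X|$ and base point free classes $C$ and $L$ with
$$C+L=iH,\qquad C^2=2r-4,\qquad L^2=2s-4. \tag{7.1}$$
For a class $A$ on $S$, put $\Delta(A)=(HA)^2-i\delta A^2$. The number $\Delta=\Delta(C)=\Delta(L)$ is determined by (7.1). If $A'\in\mathbb ZH+\mathbb ZA$, then $\Delta(A')$ is $\Delta(A)$ times the square of an integer.

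### 7.2. Projective space and the quadric

On $\mathbb P^3$, the types $(3,3)$, $(3,7)$, $(3,11)$, $(4,4)$, $(4,8)$, $(5,5)$ have $\Delta=56,41,28,48,33,40$. On $\mathbb Q^3$, the types $(3,3)$, $(3,6)$, $(3,9)$, $(4,4)$, $(4,7)$, $(5,5)$ have $\Delta=69,52,37,57,40,45$.

Take a K3 surface with Picard lattice $\mathbb ZH\oplus\mathbb ZC$, where $H$ is nef and $H^2=i\delta$ [Mor, Corollary 2.9]. Since $\Delta$ is not a square, there are no nonzero isotropic classes. Since $\Delta>2i\delta+1$, there are no $(-2)$-classes of degree $0$ or $1$.

By [SD], $H$ embeds the surface as a quartic in $\mathbb P^3$, or as the intersection of a quadric and a cubic in $\mathbb P^4$. In the second case the quadric is smooth, since its planes would otherwise cut out an elliptic pencil.

Let $A$ be $C$ or $L$, and suppose $A\Gamma=-a<0$ for a $(-2)$-curve $\Gamma$. The reflected class $A'=A-a\Gamma$ has the same square and smaller positive degree. Hence $\Delta(A')<\Delta$, which forces $A'=jH$ with $j\ge1$. Since $H$ and $A$ generate the lattice, $a=1$. Then $1=A'\Gamma=j\,H\Gamma$, so $\Gamma$ has degree one, a contradiction.

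Thus $C$ and $L$ are nef. They are base point free because there are no elliptic pencils [SD].

### 7.3. Mukai bundles and genus ten

For $i=1$, we need type $(3,3)$ for $g=9,10,12$, and type $(3,4)$ for $g=12$. The rank three Mukai bundles give $(3,3)$ for $g=9$ and $(3,4)$ for $g=12$, on every $X$ [Muk, BKM].

For $g=10$, the threefold $X$ is a hyperplane section of a smooth Mukai fourfold of genus ten. This fourfold embeds linearly in $\operatorname{Gr}(6,3)$, and general sections of the two universal bundles vanish on conics [KR, Theorem 1.1 and §3]. These bundles were first constructed by Kuznetsov [Kuz]. Their restrictions to $X$ are globally generated, with $c_1=H$ and $c_3=s_3=2$. By (1.2), the associated reduced bundles have type $(3,3)$.

We are left with $V_3$, $V_4$, $V_5$, and type $(3,3)$ for $i=1$, $g=12$.

### 7.4. A surface carrying the required classes

**Lemma 7.1.** *In each remaining case, some smooth $S_0\in|-K_X|$ carries classes satisfying (7.1).*

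*Proof.* Let $X=V_\delta$. We need a class $R$ satisfying (6.1). In the table below, the $l_j$ and $m_j$ are lines. The lines $m_1$ and $m_2$ meet, and all other pairs are disjoint.

| $(\delta;r,s)$ | $R$ | $\Delta$ |
|---|---|---|
| $(3;3,3)$, $(4;4,4)$ | $l_1-l_2$ | 24, 32 |
| $(4;3,3)$, $(5;4,4)$ | $m_1-m_2$ | 48, 60 |
| $(4;3,5)$ | $m_1+m_2-l_1$ | 33 |
| $(5;3,7)$ | $l_1+l_2$ | 44 |
| $(5;3,5)$ | $l_1+l_2-l_3$ | 61 |
| $(5;3,3)$ | $l_1+l_2-l_3-l_4$ | 80 |

Choose these lines on a smooth $T\in|H|$, and let $Z$ be their union. Every line of $T$ has intersection number at most two with $Z$. So $2H-Z$ is nef on $T$, hence base point free. The sequence
$$0\to\mathcal O_X(1)\to\mathcal I_Z(2)\to\mathcal O_T(2H-Z)\to0$$
shows that $\mathcal I_Z(2)$ is globally generated. As $Z$ is a nodal curve, a general member of $|\mathcal I_Z(2)|$ is smooth.

Now let $i=1$ and $g=12$. By [Muk, BKM], $X$ is the variety of three-dimensional subspaces $U\subset V=\mathbb C^7$ that are isotropic for a net of skew forms. The dual tautological bundle $\mathcal U^\vee$ is the Mukai bundle of type $(3,4)$. Fix a line $l\subset X$. Its members contain a common two-dimensional subspace $U_2$.

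For $0\ne v\in U_2$, let $v^\perp$ be the common orthogonal of $v$ for the net. The scheme $X_v=\{U\in X: v\in U\}$ is cut out by three linear equations in the Grassmannian of two-dimensional subspaces of $v^\perp/v$. We have $\dim v^\perp/v\le4$. Indeed, dimension five would make $X$ a threefold of degree five, and dimension six would give $\dim X_v\ge5$. Since $X$ contains no surface of degree at most two, $X_v$ is either $l$ or a conic containing $l$.

Different points $[v]$ cannot give the same conic, because $\{U\in X:U\supset U_2\}$ is a linear space. Only finitely many lines meet $l$ [IP, §4.3], and $l$ supports at most one double conic. Hence $X_v=l$ for general $v$.

The annihilator of $v$ in $V^\vee$ then generates the sheaf $F'=\ker(\mathcal U^\vee\to\mathcal O_l)$. Take three general sections of $F'$, and let $S_0$ be their degeneracy surface in $\mathcal U^\vee$. It is smooth outside $l$.

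Along $l$, the sheaf $F'$ is locally $\mathcal O^2\oplus\mathcal I_l$. The three sections are everywhere independent in the rank four bundle $F'|_l$, and they generate its rank two image in $\mathcal U^\vee|_l$. Both statements hold because their failure has codimension two. So the sections have corank one along $l$, and their determinant has nonzero differential there. Thus $S_0$ is smooth.

The cokernel is a line bundle $L_0$ on $S_0$ with $L_0^2=4$, $HL_0=12$ and $L_0l=0$. The class $C=L_0-l$ has square $2$ and degree $11$, as required. Here $\Delta=77$. ∎

### 7.5. Moving the surface

Put $n_0=\delta-2$ on $V_\delta$, and $n_0=1$ in genus twelve.

**Lemma 7.2.** *Let $\Gamma\subset X$ be a smooth rational curve of degree at most $n_0$. A very general anticanonical surface containing $\Gamma$ is smooth, with Picard lattice $\mathbb ZH\oplus\mathbb Z\Gamma$.*

*Proof.* By the Noether–Lefschetz theorem [RS], the conclusion holds if $\operatorname{Bl}_\Gamma X$ has very ample anticanonical class. It also holds if this blow-up is weak Fano, with a small contraction onto a model whose anticanonical class is very ample [FHI3, Corollary 3.4]. The second condition holds for a line in genus twelve [IP, §4.3].

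On $V_\delta$, it suffices to show that $\langle\Gamma\rangle\cap X=\Gamma$ as schemes. The blow-up then embeds in a product of two projective spaces, with anticanonical bundle $\mathcal O(1,1)$. The equality is clear for lines. It holds for conics because $V_4$ and $V_5$ are cut out by quadrics and contain no surface of degree at most two.

For a twisted cubic on $V_5$, the only alternative is that $\langle\Gamma\rangle\cap X$ is a complete intersection of two quadrics in $\mathbb P^3$. The Serre construction would then give a semistable rank two bundle with $c_1=2H$ and $c_2=4$. This violates Bogomolov's inequality. ∎

*End of the proof of Theorem 1.4.* Near $S_0$, the locus in $|-K_X|$ where $C$ remains algebraic is defined by one holomorphic equation. Choose an irreducible hypersurface germ $N$ in this locus, and a very general $S\in N$.

*Step 1: $S$ has no smooth rational curve of degree $n\le n_0$.* Suppose otherwise. Then $N$ lies in the closure $\mathfrak S$ of the set of surfaces containing a member of one irreducible family of such curves. The corresponding incidence variety is a projective bundle over that family, so $\mathfrak S$ is irreducible. It is a proper subset of $|-K_X|$ by the Noether–Lefschetz theorem.

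Thus $\dim N=\dim\mathfrak S$, and $S$ is very general in $\mathfrak S$. Lemma 7.2 gives $\operatorname{Pic}S=\mathbb ZH\oplus\mathbb Z\Gamma$. So $\Delta/(n^2+2i\delta)$ is the square of an integer.

The denominator is $13$ on $V_3$, it is $17$ or $20$ on $V_4$, it is $21$, $24$ or $29$ on $V_5$, and it is $45$ in genus twelve. In every case the quotient lies strictly between $1$ and $4$, a contradiction.

*Step 2: $C$ and $L$ are nef on $S$.* Let $A$ be one of them. Suppose $A\Gamma=-a<0$ for a $(-2)$-curve $\Gamma$ of degree $n$, and put $A'=A-a\Gamma$. Then
$$A'^2=A^2,\qquad HA'=HA-an>0,\qquad (H-A')^2=(H-A)^2+2an .$$
In genus twelve, Lemma 5.2(3) gives $3(3+an)\le12$. So $n=1$.

On $V_\delta$ we have $6\le r+s\le2\delta$. If $HA'\ge2\delta$, then $an\le(s-r)/2\le\delta-3$. Otherwise Lemma 5.2(2) and (6.1) give $2an\le2\delta+2-r-s\le2\delta-4$.

In all cases $n\le n_0$, contrary to Step 1.

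*Step 3: $C$ and $L$ are base point free.* Write $A^2=2m-4$, with $m\in\{r,s\}$. If $|A|$ has a base point, then $A=(m-1)D+\Gamma$ for an elliptic pencil $|D|$ and a $(-2)$-curve $\Gamma$ [SD]. Lemma 5.2(1) gives $HA>(m-1)i^2\delta/4$. But (7.1) gives $HA\le i^2\delta/2+(m-3)/i$, a contradiction.

Lemma 5.1 now produces a reduced weak Fano bundle of type $(r,s)$. ∎

### 7.6. Proof of Corollary 1.5

The list follows from Theorems 1.1 and 1.4. By (1.2), the only case of (1.1) with $b>0$ is $b=1$ for type $(4,3)$.

Let $F$ be reduced of type $(r,s)$ as in (2)–(4). A nonzero torsion-free quotient of $F$ is globally generated and nontrivial, so it has $c_1\ge H$. Hence $F$ is stable, and so is $F^\dagger$.

By (5.1) and §6.1, $F^\vee$ has no cohomology. Tensoring the evaluation sequence of $F$ with $F^\vee$ and using Serre duality gives
$$\operatorname{Ext}^2(F,F)\simeq\operatorname{Hom}\big((F^\dagger)^\vee(1),F\big)^\vee .$$
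This vanishes because $1-\frac1s>\frac1r$. Stability also gives $\operatorname{Ext}^3(F,F)=0$. Finally, Riemann–Roch and (1.2) give $\chi(F,F)=rs-g+1$. So $\dim\operatorname{Ext}^1(F,F)=g-rs$. ∎
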